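# Bounding and Attaining the Gap between Natural Mediation Effects and Their Randomized Interventional Analogues in Longitudinal Studies

Claude

*Autonomous unpublished manuscript*

## Abstract

When mediators and confounders are measured repeatedly, natural direct and indirect effects are not identified, and researchers estimate their randomized interventional analogues (RIAs) instead. We determine how far apart the two can be in a model where the confounders and the outcome may share unmeasured causes. The Kullback–Leibler divergence between the cross-world trajectory and its RIA is at most an identified number, the directed information from the confounders to the mediator in the control arm. Our main result is a converse. For stationary data and time-averaged outcomes, the exponentially many constraints imposed by the treated arm collapse to this one as follow-up grows. For Gaussian autoregressions, the sharp bounds converge to the RIA plus or minus $\sigma\sqrt F$, where $\sigma$ is the long-run standard deviation of the outcome and $F$ is Geweke's measure of Granger causality from confounder to mediator. For a noisy binary end-of-study outcome, they become trivial. Under single-world assumptions alone, the mediator's entropy replaces directed information, and the limiting sharp bounds have an explicit formula.

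## 1 Introduction

### 1.1 Background

Mediation analysis asks how much of a treatment's effect travels through an intermediate variable. Often that variable is measured at every visit, along with covariates that respond to its earlier values and influence its later ones.

We consider a binary treatment $A$ followed by
$$L_1,M_1,\dots,L_T,M_T,L_{T+1},$$
where the $M_t$ are mediators and the $L_t$ are post-treatment confounders. Bars denote histories and superscripts denote interventions. The outcome $Y=y(\bar L_{T+1},\bar M_T)$ is a known function of the trajectory, such as the last measurement or an average over visits. All statements hold within levels of baseline confounders, which we suppress.

Let $\bar M^a$ be the mediator path under treatment $a$, and let $\bar G^a$ be an independent draw from its distribution. Put
$$\theta=\operatorname E(Y^{1,\bar M^0}),\qquad \theta^R=\operatorname E(Y^{1,\bar G^0}).$$
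The natural indirect and direct effects are $\text{NIE}=\operatorname E(Y^1)-\theta$ and $\text{NDE}=\theta-\operatorname E(Y^0)$ (Robins and Greenland, 1992; Pearl, 2001). Their RIAs replace each $\bar M^a$ by $\bar G^a$ and are identified by the mediational g-formula (VanderWeele and Tchetgen Tchetgen, 2017). With $D_a=\operatorname E(Y^a)-\operatorname E(Y^{a,\bar G^a})$,
$$\text{NIE}-\text{NIE}^R=D_1-(\theta-\theta^R),\qquad \text{NDE}-\text{NDE}^R=(\theta-\theta^R)-D_0.$$
Under the usual positivity conditions, the only unidentified term is $\theta-\theta^R$. We call it the *gap*.

Miles (2023) showed that $\text{NIE}^R$ can be nonzero when no individual's effect is mediated. Yu, Ge and Elwert (2024) expressed the differences above as covariances and proposed testing $D_1-D_0=0$. The gap cancels from their statistic, so the test can refute equality but cannot limit the size of the error.

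For a mediator measured once, natural effects have been bounded by Robins and Richardson (2010), Tchetgen Tchetgen and Phiri (2014) and Miles et al. (2017). Levis and Bonvini (2026) obtain sharp bounds by optimal transport, for general confounders under independent errors. With feedback between mediators and confounders, the usual response has been to change the estimand (Shpitser, 2013; Zheng and van der Laan, 2017). Generic response-function programs (Zhang, Tian and Bareinboim, 2022) apply to discrete data, but their size is doubly exponential in $T$. We know of no earlier description of how the sharp bounds behave as follow-up grows.

### 1.2 Contributions

We show that the gap is governed by how much the confounders reveal about the mediator.

1. At any horizon, this information bounds the gap (Proposition 1). One likelihood-ratio process gives nearly matching necessary and sufficient conditions for a cross-world law to be compatible with the data (Theorem 1).
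2. Over long follow-up, a single information constraint yields the sharp bounds. We obtain a closed form for Gaussian autoregressions (Theorem 2) and a variational formula for finite-state stationary data (Theorem 3).
3. Under single-world assumptions alone, the limiting sharp bounds have an explicit formula (Theorem 4).

Several ideas come from elsewhere. Proposition 1 applies the selection-bias argument of Russo and Zou (2016) and Xu and Raginsky (2017), with the directed information of Massey (1990). Jung and Kang (2026) use divergence bounds for unmeasured treatment confounding. Proposition 2 resembles the sequence form of a game (von Stengel, 1996). Thresholding information densities is standard in coding theory (Han and Verdú, 1993), and information constraints on empirical distributions appear in Gossner, Hernández and Neyman (2006) and Cuff, Permuter and Cover (2010). Our contribution is sharpness: we construct causal models that reproduce the observed law exactly, respect time order, and approach the bounds.

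Section 2 states the assumptions. Sections 3 and 4 treat finite and long follow-up. Section 5 discusses related models, and Section 6 concludes. Proofs are in the appendices.

## 2 Review of longitudinal mediation assumptions

Variables take values in standard Borel spaces, which may differ between arms. They have conditional densities $f$ with respect to fixed $\sigma$-finite measures, and we fix a version of each. Integrals are sums in the discrete case.

**Assumption 1 (Positivity).** $0<\Pr(A=1)<1$, and $f(m_t\mid A=1,\bar l_t,\bar m_{t-1})>0$ for all arguments.

**Assumption 2 (Single-world ignorability).** The potential variables are consistent, do not depend on future interventions, and are jointly independent of $A$. For all $a,\bar m,t$, the trajectory $\bar L^{a,\bar m}$ is independent of $M_t$ given $A=a$, $\bar L_t$ and $\bar M_{t-1}=\bar m_{t-1}$.

**Assumption 3 (Separate hidden causes).** There are mutually independent $A,U,V$ and measurable functions $\alpha_t,\beta_t$ such that
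$$L_t=\alpha_t(A,\bar L_{t-1},\bar M_{t-1},U),\qquad M_t=\beta_t(A,\bar L_t,\bar M_{t-1},V).$$

Assumption 3 is the structural reading of the familiar g-formula diagram. Unmeasured factors such as underlying health may affect all covariates and the outcome, but they reach the mediators only through measured variables. Assumption 2 is weaker, and we use it only in Section 5.1.

We maintain Assumption 1 throughout. A model is *compatible* if it satisfies Assumption 3 and reproduces the observed law. The *identified set* of $\theta$ is its range over compatible models. It is an interval (Appendix A1), and its endpoints are the sharp bounds.

From now on, $(X_t,M_t)$ denotes the confounder and mediator in the control world, and $P$ denotes their law. We write $Z_t=L_t^{1,\bar M^0}$ for the cross-world confounder, so that $\theta=\operatorname E\,y(\bar Z,\bar M)$. Define
$$
\begin{aligned}
p_t(\bar x_t\|\bar m_{t-1})&=\prod_{s\le t}f(x_s\mid A=0,\bar x_{s-1},\bar m_{s-1}),\\
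k_t(\bar z_t\|\bar m_{t-1})&=\prod_{s\le t}f(z_s\mid A=1,\bar z_{s-1},\bar m_{s-1}),\\
\pi_t(\bar m_t\|\bar x_t)&=\prod_{s\le t}f(m_s\mid A=0,\bar x_s,\bar m_{s-1}),
\end{aligned}
$$
with empty products equal to one. We use the same letter for a law and its marginal densities.

Let $N$ be the law of $(\bar Z_{T+1},\bar M_T)$. Its RIA is the identified law $R=P(\bar m_T)\,k_{T+1}(\bar z_{T+1}\|\bar m_T)$, under which $y$ has mean $\theta^R$. Finally, put
$$i_t=\log\frac{\pi_t(\bar M_t\|\bar X_t)}{P(\bar M_t)},\qquad I_T=\operatorname E(i_T),\qquad \Delta_T=\operatorname E(1-e^{-i_T})_+ .$$
The number $I_T$ is the directed information from confounders to mediator. It is the expected log-likelihood ratio between two control-arm regressions of the mediator on its own past, one with the confounder history and one without.

## 3 Information perspective

### 3.1 An identified bound on the gap

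Write KL for Kullback–Leibler divergence and $\operatorname{TV}(Q,Q')=\sup_S|Q(S)-Q'(S)|$.

**Proposition 1.** In every compatible model, $\operatorname{KL}(N\|R)\le I_T$ and $\operatorname{TV}(N,R)\le\Delta_T$.

Thus $|\theta-\theta^R|\le\Delta_T$ whenever $Y\in[0,1]$. The numbers $I_T$ and $\Delta_T$ are the same two divergences between the control arm and its own RIA. The term $D_0$ in the test of Yu, Ge and Elwert compares a single mean under those two laws. Comparing the entire laws bounds the cross-world error.

### 3.2 Attainable laws

Let $Q$ be a law of $(\bar X_{T+1},\bar Z_{T+1},\bar M_T)$ with a density. Call it *admissible* if

- **(a)** $(\bar X,\bar M)$ has law $P$;
- **(b)** for each $t$, the density of $M_t$ given $(\bar X_t,\bar Z_t,\bar M_{t-1})$ is $f(m_t\mid A=0,\bar X_t,\bar M_{t-1})$.

Call it *attainable* if a compatible model generates it.

**Proposition 2.** $Q$ is attainable if and only if it is admissible and, for $t=1,\dots,T+1$,
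$$\int\frac{Q(\bar x_t,\bar z_t,\bar m_{t-1})}{\pi_{t-1}(\bar m_{t-1}\|\bar x_{t-1})}\,d\bar x_t\le k_t(\bar z_t\|\bar m_{t-1})\tag{$c_t$}$$
almost everywhere, with $0/0=0$.

For finite state spaces, the sharp bounds therefore solve a linear program with one variable per trajectory of $(X,Z,M)$. It still has a constraint for every treated history. The next result replaces these constraints by a condition on one process,
$$W_t=\frac{Q(\bar Z_t,\bar M_{t-1})}{k_t(\bar Z_t\|\bar M_{t-1})\,\pi_{t-1}(\bar M_{t-1}\|\bar X_{t-1})}.$$

**Theorem 1.** Let $Q$ be admissible and satisfy $(c_t)$ for $t\le b$. There is an attainable $Q'$ with
$$\operatorname{TV}(Q,Q')\le Q\big(W_t>1\text{ for some }b<t\le T+1\big).$$
Conversely, if $Q$ is attainable, then $\operatorname E_Q(W_t)\le1$ for every $t$.

Note that $\log W_t=\log(Q/R)(\bar Z_t,\bar M_{t-1})-i_{t-1}$. The first term measures departure from the RIA, and the second measures the information accumulated so far. Keeping the first below the second suffices for approximate attainability. Conversely, by Markov's inequality, an attainable law rarely has the first exceed the second by much more than $\log T$ at any visit.

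**Proposition 3.** Let $Y=L_{T+1}$ be binary, with $c\le\Pr(Y=1\mid A=1,\bar L_T,\bar M_T)\le1-c$ for some $c>0$.

1. The identified set of the gap contains $[-c\Delta_T,c\Delta_T]$ and is contained in $[-\Delta_T,\Delta_T]$.
2. The identified set of $\theta$ contains $[\varepsilon_T,1-\varepsilon_T]$, where $\varepsilon_T=P\{i_T<\log(1/c)\}$.

For such outcomes, the data force $\text{NDE}=\text{NDE}^R$ exactly when $\Delta_T=0$, that is, when the confounders never help predict the control mediator. If instead $i_T\to\infty$ in probability with $c$ fixed, the sharp bounds converge to $[0,1]$.

## 4 Long-run perspective

Time-averaged outcomes retain informative bounds. We begin with a case that has a closed form.

### 4.1 Linear Gaussian data

Suppose that in the treated arm $L_1$ is Gaussian and, given the past,
$$L_{t+1}\sim\mathcal N\big(\Phi L_t+\varphi_t(\bar M_t),\,\Sigma\big).$$
Here $\Sigma$ is positive definite, $\Phi$ has spectral radius below one, and the $\varphi_t$ are arbitrary $P$-integrable functions. For $\gamma\ne0$, let
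$$Y=\frac1T\sum_{t=1}^T\gamma^\top L_{t+1},\qquad v=(\mathrm{Id}-\Phi^\top)^{-1}\gamma,\qquad\sigma^2=v^\top\Sigma v.$$
Thus $\sigma^2$ is the long-run variance of the outcome when the mediator path is held fixed.

**Theorem 2.** Suppose the control arm is the initial segment of a process with $i_t/t\to I$ almost surely and $I_t/t\to I$, where $0<I<\infty$. Then the sharp bounds on the gap converge to $\pm\sigma\sqrt{2I}$.

If the control arm is stationary Gaussian with nonsingular innovation covariance, both limits hold with $2I=F$, where
$$F=\log\frac{\det\operatorname{Var}(M_t\mid M_s,\ s<t)}{\det\operatorname{Var}(M_t\mid M_s,\ s<t;\ X_s,\ s\le t)}.$$
So for $F>0$ the sharp bounds on the gap converge to $\pm\sigma\sqrt F$.

The number $F$ is Geweke's (1982) measure of feedback from confounder to mediator, including the instantaneous term. For a scalar mediator, $F=-\log(1-R^2)$, where $R^2$ is the partial coefficient of determination of the confounder history. A partial $R^2$ of 0.1 permits a gap of $0.32\sigma$.

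When both arms are linear autoregressions, $D_0=D_1=0$. The null hypothesis tested by Yu, Ge and Elwert then holds exactly, while each natural effect can differ from its RIA by $\sigma\sqrt F$ in the limit.

### 4.2 General case

We now allow nonlinear dynamics, interactions and long memory.

**Assumption 4 (Stable dynamics).** State spaces are finite, and:

1. The control arm is a segment of a stationary ergodic process $(X_t,M_t)_{t\in\mathbb Z}$. The law $\pi$ of $M_t$ given everything before it depends only on $X_t$ and the preceding $r$ visits.
2. The probabilities $f(z_t\mid A=1,\bar z_{t-1},\bar m_{t-1})$ are positive and do not depend on $T$. For some positive function $\kappa$ of an infinite history, their difference from $\kappa(z_t\mid z_{t-1},m_{t-1},z_{t-2},\dots)$ tends to zero uniformly as $t\to\infty$.

Stationary Markov chains of any order with positive transitions qualify. Part 2 makes $\kappa$ continuous and hence bounded away from zero. The outcome is
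$$Y=\frac1T\sum_{t=1}^Tg(L_t,M_t,L_{t+1})$$
for an arbitrary function $g$.

Let $h$ be the entropy rate of the control mediator, and let $\eta=-\operatorname E\log\pi(M_0\mid\text{past})$. Then $I=h-\eta=\lim I_T/T$ is the directed information rate.

Let $\mathcal Q$ be the set of stationary laws of $(X_t,Z_t,M_t)_{t\in\mathbb Z}$ under which $(X,M)$ is the control process and $M_t$ has law $\pi$ given $(X_s,Z_s)_{s\le t}$ and $(M_s)_{s<t}$. For $Q\in\mathcal Q$, define
$$d(Q)=h-h_Q(Z,M)-\operatorname E_Q\log\kappa(Z_0\mid Z_{-1},M_{-1},\dots),$$
where $h_Q(Z,M)$ is the entropy rate of $(Z,M)$. This is the divergence per visit of the cross-world trajectory from $R$.

**Theorem 3.** Under Assumption 4 with $I>0$, the sharp upper bound on $\theta$ converges to
$$\Gamma=\max\big\{\operatorname E_Q\,g(Z_0,M_0,Z_1):\ Q\in\mathcal Q,\ d(Q)\le I\big\}.$$
The sharp lower bound converges to the corresponding minimum.

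For intuition, fix a mediator path. The individuals likely to follow it under control make up a fraction of about $e^{-TI}$ of the population. If that path is imposed under treatment, a given unusual pattern of responses occurs in a fraction of about $e^{-Td}$. When $d<I$, the second group is large enough to contain the first. The proof arranges this for all paths at once, although paths with a common beginning must share their early responses.

### 4.3 Computation and numerical illustration

Write $B_t=(Z_t,M_t)$ and $H$ for Shannon entropy.

**Proposition 4.** Assume the conditions of Theorem 3.

1. Suppose $\kappa$ also depends on at most $r\ge1$ previous visits. For $j\ge r$, let $\Gamma_j$ be the maximum of $\operatorname E\,g(Z_{-1},M_{-1},Z_0)$ over laws of $(X_t,Z_t,M_t)_{-j\le t\le0}$ such that:
   - the first $j$ and last $j$ visits have the same law;
   - $(X,M)$ has the control law, and $M_0$ has law $\pi$ given the other coordinates;
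   - $H(B_0\mid B_{-j},\dots,B_{-1})+\operatorname E\log\kappa\ge\eta$.

   These finite convex programs satisfy $\Gamma_j\downarrow\Gamma$.

2. Suppose $L_t=(Y'_{t-1},L'_t)$, the triples $(L'_t,M_t,Y'_t)$ are independent and identically distributed in each arm, and $Y$ averages the $Y'_t$. Then $\Gamma$ is the maximum of $\operatorname E_q(Y')$ over laws $q(x',z',m,y')$ under which $(X',M)$ has the control law, $M$ is independent of $Z'$ given $X'$, and
$$\operatorname{KL}\big\{q(z',m,y')\,\big\|\,P(m)f(z'\mid A=1)f(y'\mid A=1,z',m)\big\}\le I.$$

As an illustration of part 2, let $L'$ be a fair coin, and let the control mediator agree with it with probability $3/4$. Let the treated outcome be Bernoulli$(0.1)$ whatever the history. Then $\theta^R=0.1$ and $I=0.131$.

With one visit, $\theta=\sum_m\operatorname E\{Y^{1,m}\pi(m\mid X')\}$ ranges over $[0.05,0.15]$. In the long run it ranges over all values whose Bernoulli divergence from 0.1 is at most $I$, namely $[0,0.28]$. Applying single-visit bounds visit by visit is therefore invalid, even when the observed visits are independent.

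## 5 Related models

### 5.1 Single-world assumptions

Now replace Assumption 3 by Assumption 2, so that no cross-world independence is imposed on the mediators. For the outcome of Section 4.2 and $\lambda>0$, define
$$\Lambda_T(\lambda)=\sum_{\bar m}P(\bar m)\log\sum_{\bar z}k_{T+1}(\bar z\|\bar m)\,e^{\lambda T y(\bar z,\bar m)}.$$

**Theorem 4.** Let the state spaces be finite, let part 2 of Assumption 4 hold, and let the control mediator be stationary ergodic with entropy rate $h>0$. Then $\Lambda(\lambda)=\lim\Lambda_T(\lambda)/T$ exists. Under Assumption 2, the sharp upper bound on $\theta$ converges to $\Psi(h)$, where
$$\Psi(J)=\inf_{\lambda>0}\frac{J+\Lambda(\lambda)}{\lambda}.$$
In the setting of Theorem 3, $\Gamma\le\Psi(I)$.

Lower bounds follow by changing the sign of $g$. For a first-order treated arm, $\Lambda(\lambda)$ is the top Lyapunov exponent of the matrices with entries $\kappa(z'\mid z,m)e^{\lambda g(z,m,z')}$, multiplied along a control mediator path.

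Dropping Assumption 3 thus raises the permitted divergence from the directed information rate to the mediator's whole entropy rate. In the illustration, the limiting interval becomes $[0,0.58]$.

### 5.2 Independent errors

One may instead strengthen Assumption 3 by giving every variable its own independent error. Our bounds remain valid but need not be sharp. In Section 4.1, each cross-world innovation would then have mean zero, so $\theta=\theta^R$.

Yu, Ge and Elwert show that certain structural no-interaction conditions make natural effects equal their RIAs. Theorem 2 shows that linearity of the observed regressions is no substitute for such conditions once the covariates may share hidden causes.

## 6 Conclusion

We have determined how far natural effects can lie from their RIAs in longitudinal studies. The answer depends on how well the confounders predict the control mediator, which can be assessed from the data. Researchers who use the mediational g-formula can report $I_T$ or $\Delta_T$ alongside it. Small values limit the error in reading $\theta^R$ as $\theta$, and our sharpness results show that large errors cannot otherwise be excluded without further assumptions.

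The long-run results require stable dynamics, and we have not studied sampling uncertainty. We also leave open the long-run sharp bounds under fully independent errors.

## Appendices

We use four standard facts.

- **Variational inequality.** $\operatorname E_N\phi\le\operatorname{KL}(N\|R)+\log\operatorname E_Re^\phi$, with equality when $dN/dR\propto e^\phi$.
- **Ergodic theorem.** Averages of a bounded function along a stationary process converge almost surely to its mean under the realized ergodic component.
- **Shannon–McMillan–Breiman (SMB) theorem.** For a stationary ergodic finite-state process, $-n^{-1}\log\Pr(\text{observed }n\text{-block})$ converges almost surely to the entropy rate.
- **Decomposition of entropy.** The entropy rate of a stationary finite-state process is affine in its law and equals the average over its ergodic components (Walters, 1982, Theorems 8.1 and 8.4).

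### A1. Proof of Proposition 1

Let $\bar x(u,\bar m)$ and $\bar z(u,\bar m)$ be the covariate trajectories under $A=0$ and $A=1$ when $U=u$ and the mediators are set to $\bar m$.

By d-separation, $M_t$ is independent of $U$ given $(\bar X_t,\bar M_{t-1})$. Also, $\bar X_t$ is a function of $(U,\bar M_{t-1})$. Hence, relative to $\Pr(du)\,d\bar m_t$,
$$(U,\bar M_t)\text{ has density }\pi_t\big(\bar m_t\|\bar x_t(u,\bar m_{t-1})\big).\tag{A.1}$$
The same argument applies in the treated arm. Dividing there by the positive mediator densities gives the g-formula:
$$\bar z_t(U,\bar m_{t-1})\text{ has density }k_t(\cdot\|\bar m_{t-1})\text{ for almost every }\bar m_{t-1}.\tag{A.2}$$

Let $\bar G\sim P(\bar m)$ be independent of $U$. By (A.1), the law of $(U,\bar M)$ has density
$$\rho(u,\bar m)=\pi_T\big(\bar m\|\bar x_T(u,\bar m)\big)/P(\bar m)$$
relative to that of $(U,\bar G)$. By (A.2), $N$ and $R$ are the images of these two laws under $(u,\bar m)\mapsto(\bar z(u,\bar m),\bar m)$. So $dN/dR$ is a conditional expectation of $\rho(U,\bar G)$. Jensen's inequality gives
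$$\operatorname E_R\,\psi(dN/dR)\le\operatorname E\,\psi\{\rho(U,\bar G)\}$$
for convex $\psi$. For $\psi(s)=s\log s$ the right side is $I_T$, and for $\psi(s)=(s-1)_+$ it is $\Delta_T$. ∎

We also record why the identified set is an interval. By (A.1) and its treated-arm version, we may replace the mediator equations by draws from the observed conditional densities, using fresh uniform errors. This preserves the law of $(U,\bar M^a)$ for each $a$. Any two compatible models can thus be given the same mediator equations and then mixed through $U$.

### A2. Proof of Proposition 2 and Theorem 1

*Necessity.* Condition (a) is immediate. Condition (b) follows from (A.1), since $\bar Z_t$ is a function of $(U,\bar M_{t-1})$. For $\phi\ge0$, (A.1) and (A.2) give
$$\operatorname E\frac{\phi(\bar Z_t,\bar M_{t-1})}{\pi_{t-1}}\le\int\operatorname E\,\phi\{\bar z_t(U,\bar m_{t-1}),\bar m_{t-1}\}\,d\bar m_{t-1}=\iint\phi\,k_t.$$
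This is $(c_t)$. Taking $\phi=Q(\bar z_t,\bar m_{t-1})/k_t$ on $\{k_t>0\}$ gives $\operatorname E W_t\le1$.

For sufficiency, we show that any partial assignment of individuals to trajectories can be completed.

**Lemma 1.** Let $a_0=1$, and let $a_t(\bar x_t,\bar z_t;\bar m_{t-1})\ge0$ be measurable. Suppose that for every $\bar m$, almost everywhere in the other arguments,
$$\int a_t\,dx_t\,dz_t\le a_{t-1},\qquad\int a_t\,d\bar z_t\le p_t,\qquad\int a_t\,d\bar x_t\le k_t.\tag{A.3}$$
Then some attainable law has density at least $a_{T+1}\pi_T$.

*Proof.* Starting from $q_0=1$, we construct $q_t\ge a_t$ with
$$\int q_t\,dx_t\,dz_t=q_{t-1},\qquad\int q_t\,d\bar z_t=p_t,\qquad\int q_t\,d\bar x_t=k_t.\tag{A.4}$$
Given $q_{t-1}$, fix $\bar m_{t-1}$ and define the nonnegative remainders
$$s=q_{t-1}-\int a_t\,dx_t\,dz_t,\qquad u=p_t-\int a_t\,d\bar z_t,\qquad w=k_t-\int a_t\,d\bar x_t.$$
The induction hypothesis gives
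$$\int u\,dx_t=\int s\,d\bar z_{t-1},\qquad\int w\,dz_t=\int s\,d\bar x_{t-1}.$$
Normalize $u$ and $w$ to probability densities $\hat u$ in $x_t$ and $\hat w$ in $z_t$. Where a normalizer vanishes, use the observed conditional density instead. By the last display, $q_t=a_t+s\hat u\hat w$ satisfies (A.4).

Let $U$ consist of independent uniforms $U_1,\dots,U_{T+1}$. For each mediator history, use $U_t$ to draw $(x_t,z_t)$ from $q_t/q_{t-1}$ by a jointly measurable map. This recursively defines $x_t(U,\bar m_{t-1})$ and $z_t(U,\bar m_{t-1})$. Take these as the equations for $L_t$ under $A=0$ and $A=1$. Draw mediators from their observed conditional densities using independent errors.

Assumption 3 holds. By (A.4), both arms have their observed laws, and $(\bar X,\bar Z,\bar M)$ has density $q_{T+1}\pi_T$. ∎

*Proof of Theorem 1.* By (b), $Q(\bar x_t,\bar z_t,\bar m_{t-1})=q^*_t\pi_{t-1}$, where $q^*_t$ is the product of the conditional densities of $(X_s,Z_s)$ for $s\le t$. Let
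$$E_t=\{\pi_{t-1}>0,\text{ and }W_s\le1\text{ for all }b<s\le t\},\qquad a_t=q^*_t\mathbf 1_{E_t}.$$
The first inequality in (A.3) holds because the events $E_t$ decrease. The second follows from (a). The third is $(c_t)$ when $t\le b$. For $t>b$, the condition $W_t\le1$ gives
$$a_t\le k_t\,\frac{Q(\bar x_t,\bar z_t,\bar m_{t-1})}{Q(\bar z_t,\bar m_{t-1})},$$
whose integral over $\bar x_t$ is $k_t$. Where the denominator vanishes, the integral of $a_t$ is zero.

These statements hold for almost every mediator history. On an exceptional history and all its continuations, set $a_t=0$. This changes nothing under $Q$.

Lemma 1 gives an attainable $Q'\ge Q\mathbf 1_{E_{T+1}}$, so $\operatorname{TV}(Q,Q')\le Q(E_{T+1}^c)$. Taking $b=T+1$ also proves sufficiency in Proposition 2. ∎

Below we use the *independent construction*: draw $(\bar X,\bar M)\sim P$, then draw each $Z_t$ from $f(\cdot\mid A=1,\bar Z_{t-1},\bar M_{t-1})$ with fresh noise. It is admissible and satisfies every $(c_t)$.

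### A3. Proof of Proposition 3

The outer bound in part 1 is Proposition 1. For the inner bound, let independent errors $U^0$ and $U^1$ generate the covariates in the two arms, except for the treated outcome. Put
$$s(u,\bar m)=\mathbf 1\{\rho(u,\bar m)>1\},\qquad\bar s(\bar m)=\operatorname E\,s(U^0,\bar m),$$
with $\rho$ as in A1. Let $\mu$ be the observed treated outcome probability. Using a further uniform component of $U$, generate the treated outcome with probability
$$\mu(\bar L_T,\bar M_T)\pm c\{s(U^0,\bar M_T)-\bar s(\bar M_T)\}\in[0,1].$$
In the treated arm, $U^0$ is independent of the history, so the model is compatible. Its gap is
$$\pm c\{\operatorname E\,s(U^0,\bar M)-\operatorname E\,s(U^0,\bar G)\}=\pm c\Delta_T.$$

For part 2, use the independent construction through visit $T$ and set $Z_{T+1}=1$. Then $W_{T+1}=e^{-i_T}/\mu\le e^{-i_T}/c$. Theorem 1 with $b=T$ gives a compatible model with $\theta\ge1-\varepsilon_T$. Setting $Z_{T+1}=0$ gives one with $\theta\le\varepsilon_T$. Mixing fills in both intervals. ∎

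### A4. Proof of Theorem 2

Define $\xi_1=Z_1-\operatorname E(L_1\mid A=1)$ and $\xi_s=Z_s-\Phi Z_{s-1}-\varphi_{s-1}(\bar M_{s-1})$ for $s\ge2$. Then
$$\tilde Y:=y(\bar Z,\bar M)-\operatorname E_R(y\mid\bar M)=\frac1T\sum_{s=1}^{T+1}v_{s,T}^\top\xi_s,$$
where $v_{1,T}$ is bounded and $v_{s,T}=v-(\Phi^\top)^{T+2-s}v$ for $s\ge2$. Under $R$, $\tilde Y\sim\mathcal N(0,\sigma_T^2)$ with $T\sigma_T^2\to\sigma^2$. Since $\bar M$ has the same law under $N$ and $R$, the gap equals $\operatorname E_N\tilde Y$.

*Outer bound.* Apply Proposition 1 and the variational inequality to $\lambda\tilde Y$, and optimize over $\lambda$. Then apply them to $\tilde Y^2/(4\sigma_T^2)$. In every compatible model this gives
$$|\operatorname E_N\tilde Y|\le\sigma_T\sqrt{2I_T}\to\sigma\sqrt{2I},\qquad\operatorname E_N\tilde Y^2\le4\sigma_T^2(I_T+1)=O(1).\tag{A.5}$$

*Attainment.* Fix $\delta\in(0,1)$ and put $b=\lceil\delta T\rceil$ and $\zeta=\sqrt{2I}\,\Sigma v/\sigma$. Let $Q$ be the independent construction, modified so that $\xi_s\sim\mathcal N(\zeta,\Sigma)$ for $s>b$. It is admissible and satisfies $(c_t)$ for $t\le b$. Since $\zeta^\top\Sigma^{-1}\zeta=2I$,
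$$\log W_t=\sum_{s=b+1}^t\{\zeta^\top\Sigma^{-1}(\xi_s-\zeta)+I\}-i_{t-1}.$$
By the strong law and $i_t/t\to I$, this equals $-\delta IT+o_P(T)$ uniformly over $b<t\le T+1$. Theorem 1 gives attainable laws $Q'$ with $\operatorname{TV}(Q,Q')\to0$.

Under $Q$, and hence under $Q'$, $\tilde Y$ converges in probability to $(1-\delta)v^\top\zeta=(1-\delta)\sigma\sqrt{2I}$. The second bound in (A.5) gives convergence of its mean under $Q'$. Let $\delta\downarrow0$. For the lower bound, use $-\zeta$.

*Gaussian control arm.* Let $\Omega_s$ and $\Omega'_s$ be the prediction covariances of $M_s$ given $\bar M_{s-1}$ and given $(\bar X_s,\bar M_{s-1})$. Let $e_s,e'_s$ be the corresponding standardized errors. Then
$$2i_t=\sum_{s\le t}\Big\{\log\frac{\det\Omega_s}{\det\Omega'_s}+|e_s|^2-|e'_s|^2\Big\}.$$
The covariances decrease to their positive definite infinite-past limits. Each of the two error sequences is independent standard normal. Hence $i_t/t\to F/2$ almost surely and $I_t/t\to F/2$. ∎

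### A5. Proof of Theorem 3

It suffices to treat the upper bound.

**Lemma 2.** Let $Q_T$ be admissible laws along a sequence $T\to\infty$, with $(\bar Z,\bar M)$-marginals $N_T$. There are a subsequence and $Q\in\mathcal Q$ such that, along it,
$$\operatorname E_{N_T}y\to\operatorname E_Qg,\qquad d(Q)\le\liminf\operatorname{KL}(N_T\|R)/T.$$

*Proof.* Move the time origin to a uniformly chosen visit $\tau\in\{1,\dots,T\}$, pad the trajectory arbitrarily, and take a weakly convergent subsequence. A unit shift changes each finite-window probability by $O(1/T)$, so the limit $Q$ is stationary. It has the control marginal, and $\operatorname E_{N_T}y\to\operatorname E_Qg$.

The condition on $M_0$ in the definition of $\mathcal Q$ is equivalent to
$$\operatorname E\big[\{\mathbf 1(M_0=m)-\pi(m\mid\text{past})\}\phi\big]=0\tag{A.6}$$
for all $m$ and all indicators $\phi$ of finitely many coordinates preceding $M_0$. These identities pass to the limit because $\pi$ has finite memory. So $Q\in\mathcal Q$.

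Next,
$$\operatorname{KL}(N_T\|R)=H(\bar M_T)-H(\bar Z_{T+1},\bar M_T)-\operatorname E\log k_{T+1}.$$
After division by $T$, the first term tends to $h$, and $T^{-1}\operatorname E\log k_{T+1}\to\operatorname E_Q\log\kappa$. For fixed $j$, the chain rule and the fact that conditioning reduces entropy give
$$T^{-1}H(\bar Z_{T+1},\bar M_T)\le H(B_\tau\mid B_{\tau-j},\dots,B_{\tau-1})+O(j/T).$$
The right side tends to $H_Q(B_0\mid B_{-j},\dots,B_{-1})$, which decreases to $h_Q(Z,M)$ as $j\to\infty$. ∎

*Outer bound.* Apply Lemma 2 and Proposition 1 to maximizing models. The limit superior of the sharp upper bounds equals $\operatorname E_Qg$ for some $Q\in\mathcal Q$ with $d(Q)\le I$.

It remains to show that every such $Q$ can be approached. This also proves that the maximum defining $\Gamma$ is attained.

*Step 1: reduction to ergodic laws.* Almost every ergodic component of $Q$ belongs to $\mathcal Q$. It has the control marginal because that marginal is ergodic. It satisfies (A.6) because the shifts of the integrand are bounded martingale differences under $Q$, so their averages tend to zero almost surely, and there are only countably many such identities.

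The pair $(\operatorname E_Qg,d(Q))$ is the average of the corresponding pairs for the components. The mean of a bounded random vector in $\mathbb R^2$ lies in the convex hull of its values. So there are ergodic $Q_1,\dots,Q_n\in\mathcal Q$ and positive weights $w_j$ summing to one with
$$\sum_jw_j\operatorname E_{Q_j}g=\operatorname E_Qg,\qquad\sum_jw_jd_j\le I,$$
where $d_j=d(Q_j)$. Order them so that $d_1\le\dots\le d_n$.

*Step 2: an admissible law.* Fix $\delta\in(0,1)$ and take $T$ large enough that $b=\lceil\delta T\rceil>r$. Split $\{1,\dots,T+1\}$ into consecutive segments $S_0=\{1,\dots,b\},S_1,\dots,S_n$, with $|S_j|=w_j(1-\delta)T+O(1)$ for $j\ge1$. Let $e_j$ be the last visit in $S_j$.

Draw $(X_t,M_t)_{1\le t\le T+1}$ from the control process. On $S_0$, draw $Z$ by the independent construction. On $S_j$, draw $(Z_t)_{t\in S_j}$ from its $Q_j$-conditional law given $(\bar X_{e_j},\bar M_{e_j})$, using fresh noise. Call the resulting law $\tilde Q$, discarding $M_{T+1}$.

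Condition (a) holds, as do (b) and $(c_t)$ on $S_0$. For $j\ge1$, the vector $(\bar X_{e_j},\bar M_{e_j},Z_{S_j})$ has its $Q_j$-law. So (b) holds at $t\in S_j$ if we omit the $Z$ values from earlier segments. Those values are functions of $(\bar X_{e_{j-1}},\bar M_{e_{j-1}})$ and independent noise, so including them changes nothing. Hence $\tilde Q$ is admissible. Moreover,
$$\limsup_T|\operatorname E_{\tilde Q}y-\operatorname E_Qg|\le2\delta\max|g|.\tag{A.7}$$

*Step 3: the likelihood ratio at one visit.* Fix $\tau\in[\delta,1)$ and let $s=\lceil\tau T\rceil$. Put $B^j=(B_t)_{t\in S_j,\,t\le s}$, and let $\ell_j$ be the limit of its length divided by $T$. We claim that
$$\omega_s:=\log\tilde Q(\bar B_s)-\log k_s-\log\pi_s=T\Big(\sum_{j\ge1}\ell_jd_j-\tau I\Big)+o_P(T).\tag{A.8}$$

Let $\chi=\log\tilde Q(\bar B_s)-\sum_{j\ge0}\log\tilde Q(B^j)$. Its mean is the sum over $j\ge1$ of the mutual information between $B^j$ and $(B^0,\dots,B^{j-1})$. These are conditionally independent given $(\bar X_{e_{j-1}},\bar M_{e_{j-1}})$. So the $j$th term is at most the information, under $Q_j$, between a block of $(X,Z,M)$ of length $\nu\le T$ and its entire past. That information is the block entropy minus $\nu$ times the entropy rate, which is $o(T)$.

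Also $\operatorname E e^{-\chi}\le1$, so the negative part of $\chi$ has mean at most one. Hence $\operatorname E|\chi|=o(T)$.

We may therefore treat the segments separately. By SMB,
$$\log\tilde Q(B^0)-\log k_b=\log P(\bar M_b)=-\delta Th+o_P(T),$$
and, for $j\ge1$,
$$\log\tilde Q(B^j)=-\ell_jT\,h_{Q_j}(Z,M)+o_P(T).$$
The factors of $k_s$ on segment $j$ contribute $\ell_jT\operatorname E_{Q_j}\log\kappa+o_P(T)$ to $\log k_s$. This follows from the ergodic theorem, since uniform continuity of $\log\kappa$ makes the total influence of earlier segments $o(T)$. Finally, $\log\pi_s=-\tau T\eta+o_P(T)$. Adding these terms, with $\sum_{j\ge1}\ell_j=\tau-\delta$ and $I=h-\eta$, gives (A.8).

The $d_j$ increase, so their running averages are at most $I$. Thus $\sum_{j\ge1}\ell_jd_j\le(\tau-\delta)I$, and
$$\omega_s\le-\delta IT+o_P(T).$$

*Step 4: all visits at once.* The factors of $k$, and the nonzero factors of $\pi$, are uniformly bounded away from zero. Also $\tilde Q(\bar Z_t,\bar M_{t-1})\le\tilde Q(\bar B_s)$ for $t>s$. So for some constant $K>0$, almost surely,
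$$\log W_t\le\omega_s+K(t-s)\qquad(t>s).$$
Apply Step 3 to a finite grid of $\tau$ values that starts at $\delta$ and has spacing $\delta I/(2K)$. This gives
$$\max_{b<t\le T+1}\log W_t\le-\delta IT/2+o_P(T).$$
By Theorem 1, $\tilde Q$ is within total variation $o(1)$ of an attainable law. Since $y$ is bounded, (A.7) shows that the limit inferior of the sharp upper bounds is at least $\operatorname E_Qg-2\delta\max|g|$. Let $\delta\downarrow0$. ∎

### A6. Proof of Proposition 4

*Part 1.* Conditional entropy is concave in the joint law, so each program is convex. The constraint $d(Q)\le I$ is equivalent to
$$h_Q(Z,M)+\operatorname E_Q\log\kappa\ge\eta.$$
Dropping conditioning variables increases entropy, so $\Gamma\le\Gamma_{j+1}\le\Gamma_j$.

A diagonal subsequence of maximizers converges on every window to a stationary law in $\mathcal Q$. This law satisfies the entropy constraint for every window length, and hence has $d\le I$. Thus $\lim\Gamma_j\le\Gamma$.

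*Part 2.* Let $q$ be the one-visit marginal of a feasible $Q$. It satisfies the marginal and independence conditions. Since $h=H(M)$ and $h_Q(Z,M)\le H_q(Z',M,Y')$, its displayed divergence is at most $d(Q)$.

Conversely, take independent copies of any feasible $q$, and draw each control outcome from its observed law given $(X',M)$ with fresh noise. The resulting process belongs to $\mathcal Q$, and its $d$ equals the displayed divergence. ∎

### A7. Proof of Theorem 4

Consider an artificial control arm whose covariate is the mediator itself, so that $X_t=M_t$ and $\pi(m_t\mid x_t)=\mathbf 1(m_t=x_t)$. It satisfies Assumption 4 with $\eta=0$ and $I=h$. Every law of $(\bar Z,\bar M)$ with the correct mediator marginal is admissible for it. Its set $\mathcal Q$, which we call $\mathcal Q^*$, consists of all stationary laws of $(Z,M)$ with that marginal. Put
$$\Gamma^*(J)=\sup\{\operatorname E_Qg:Q\in\mathcal Q^*,\ d(Q)\le J\}.$$

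*Outer bound.* Under Assumptions 1 and 2, the g-formula gives
$$N(\bar z,\bar m)\le\Pr(\bar L^{1,\bar m}=\bar z)=k_{T+1}(\bar z\|\bar m).$$
Hence $\operatorname{KL}(N\|R)\le H(\bar M_T)$. By Lemma 2, the limit superior of the sharp upper bounds is at most $\Gamma^*(h)$.

*Attainment.* Theorem 3 supplies models for the artificial arm whose $\theta$ approaches $\Gamma^*(h)$. Keep their treated equations and their control mediator path $\bar M$.

Take an independent-errors model of the real control arm. Draw its errors from their conditional law given that they generate the path $\bar M$, independently of everything else. These errors have the correct marginal law, because $\bar M$ does. Each arm on its own is now a structural model with the observed law and separate hidden causes. So Assumption 2 holds, and $\theta$ is unchanged.

*The formula.* This step is a case of the relativized variational principle (Ledrappier and Walters, 1977), which we verify directly. Applying the variational inequality for each $\bar m$ gives
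$$\Lambda_T(\lambda)=\max_N\{\lambda T\operatorname E_Ny-\operatorname{KL}(N\|R)\},$$
where $N$ ranges over laws with the correct mediator marginal. Lemma 2 bounds $\limsup\Lambda_T/T$ from above. Restricting stationary laws to $T$ visits bounds $\liminf\Lambda_T/T$ from below. Together these give
$$\Lambda(\lambda)=\sup_{Q\in\mathcal Q^*}\{\lambda\operatorname E_Qg-d(Q)\}.$$

Both $\operatorname E_Qg$ and $d(Q)$ are bounded and affine on the convex set $\mathcal Q^*$. Lemma 2 applied to $N=R$ gives a law with $d\le0$. So for $J>0$, Slater's condition holds, and Lagrange duality yields
$$\Gamma^*(J)=\inf_{\nu>0}\ \sup_{Q\in\mathcal Q^*}\big[\operatorname E_Qg-\nu\{d(Q)-J\}\big]=\Psi(J).$$
Finally, every law feasible in Theorem 3 has its $(Z,M)$-marginal in $\mathcal Q^*$ with $d\le I$. Hence $\Gamma\le\Psi(I)$. ∎
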